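# Dust collapse in scalar-tensor 4D Einstein-Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collapse of a dust cloud of mass $M$ in the scalar-tensor theory that gives 4D Einstein-Gauss-Bonnet gravity, with coupling $\alpha>0$, a covariant action. The collapsing metrics are known, but a scalar field completing them to solutions of this theory has been missing, and even the homogeneous model appeared to be obstructed. We find the scalar explicitly for homogeneous, marginally bound dust, and prove its global existence for every inhomogeneous cloud that collapses completely without shell crossing. It is regular at the centre, at the surface and across all horizons if it varies outside at a rate $q\ge 4M/\alpha$ that exceeds the initial contraction rate. Conversely, these metrics admit no asymptotically constant scalar when $M>\sqrt\alpha$, and a rate of order $M/\alpha$ is necessary for large masses. Light clouds do admit an asymptotically constant scalar. The singularity is always locally naked, and for every mass there are solutions in which it is visible from infinity.

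## I. Introduction

The Gauss-Bonnet (GB) term does not affect the field equations of a metric theory in four dimensions [1]. Glavan and Lin [2] proposed to obtain a 4D Einstein-Gauss-Bonnet (4D-EGB) theory by rescaling the coupling before taking $D\to4$. This gives definite equations in spherical symmetry, but no covariant theory of the metric alone [3]. A well-defined limit does exist if one keeps an additional scalar field $\phi$, and it is a Horndeski theory [4–7].

Dust collapse in 4D-EGB gravity was considered by Malafarina, Toshmatov and Dadhich [8], building on Maeda's work in higher dimensions [9]. They solved the homogeneous, marginally bound model and found that the cloud reaches the singularity with zero velocity. Trapped surfaces in inhomogeneous clouds were then studied in [10], homogeneous stars in [11], and bouncing shells in [12]. More recently, homogeneous collapse with a general static exterior was classified in [13], and local visibility in higher-dimensional Lovelock gravity was analysed in [14].

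None of these works solves for the scalar during collapse. Ref. [10] starts from the scalar-tensor action but holds $\phi$ constant, which, as we shall see, does not satisfy its equations. The closest results that include the scalar are the static black holes and stars of [4,15] and the Vaidya-like solutions of [16], which use a factorization of the field equations. For dust, Fernandes, Carrilho, Clifton and Mulryne [17] observed that an Oppenheimer-Snyder model [18] does not appear possible, because the Friedmann scalar cannot be matched to the black hole one.

In the present work we solve this matching problem for homogeneous and inhomogeneous dust. The scalar must be a distance function in an auxiliary two-dimensional metric, so the question is whether a family of geodesics covers the cloud without caustics. We show that the local dust density always enters the relevant equations with a favourable sign. This gives estimates that depend only on the total mass and hold all the way to the singularity. To our knowledge, the results are the first dust collapse solutions of the scalar-tensor theory. We also prove that an obstruction remains for black holes with an asymptotically constant scalar.

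The paper is organized as follows. In section II we reduce the field equations and describe the metrics. In section III we solve the homogeneous model, and in section IV we treat general clouds. In section V we derive the obstruction and study the visibility of the singularity. Section VI discusses the scope of the results.

We set $G=c=1$, include the factor $8\pi$ in $T_{\mu\nu}$, and take $\alpha>0$. All fields are spherically symmetric.

## II. Dust collapse in scalar-tensor Gauss-Bonnet gravity

The action is $\int\sqrt{-g}\,\mathcal R+\alpha W+S_{\rm matter}$, with minimally coupled matter and

$$
W[g,\phi]=\int\sqrt{-g}\,\Big(\phi\,\mathcal G+4G^{\mu\nu}\phi_\mu\phi_\nu-4(\nabla\phi)^2\Box\phi+2(\nabla\phi)^4\Big). \tag{1}
$$

Here $\mathcal R$ is the Ricci scalar, $\mathcal G$ is the GB invariant and $\phi_\mu=\partial_\mu\phi$. We write

$$
ds^2=\gamma_{ab}dx^adx^b+R^2d\Omega^2,\qquad \tilde\gamma_{ab}=R^{-2}\gamma_{ab},\qquad \psi=\ln R-\phi . \tag{2}
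$$

From now on $\nabla$ and $\Box$ refer to $\gamma$, and tildes refer to $\tilde\gamma$. We define $H$ and $\chi$ by $H=(\nabla R)^2=1-R^2\chi$.

The variation of $W$ with respect to $\phi$ is the density $\sqrt{-g}\,\mathcal G$ evaluated on the metric $e^{-2\phi}g$ [6]. Hence, up to boundary terms,

$$
W[g,\phi_1+\phi_2]=W[g,\phi_1]+W[e^{-2\phi_1}g,\phi_2],
$$

because both sides agree at $\phi_2=0$ and have the same variation in $\phi_2$. This is the Wess-Zumino property of the anomaly action [19].

We apply it to the product metric $\tilde\gamma+d\Omega^2$, with $\phi_1=-\ln R$ and $\phi_2=\phi$. That metric has $\mathcal G=4\tilde{\mathcal R}$ and $G_{ab}=-\tilde\gamma_{ab}$, so

$$
W=4\pi\big(\Gamma[\ln R]-\Gamma[\psi]\big),\qquad
\Gamma[f]=\int\sqrt{-\tilde\gamma}\,\big(4f\tilde{\mathcal R}-4X\tilde\Box f-2Y^2\big), \tag{3}
$$

where $X=\tilde\gamma^{ab}f_af_b$ and $Y=1-X$.

Let $D_{ab}=\tilde\gamma_{ab}\tilde\Box f-\tilde\nabla_a\tilde\nabla_bf$. In two dimensions, varying $\tilde\gamma^{ab}$ in the three terms of $\Gamma$ gives $4D_{ab}$, $-4XD_{ab}$ and $4Yf_af_b+Y^2\tilde\gamma_{ab}$. Their sum is

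$$
\Theta_{ab}[f]=4Y\Big(D_{ab}+f_af_b+\tfrac14Y\tilde\gamma_{ab}\Big). \tag{4}
$$

Varying the reduced action is legitimate because the symmetry group is compact [20]. Expressing $\Theta_{ab}[\ln R]$ in terms of $\gamma$ and adding the Einstein tensor, we obtain

$$
\frac2R(1+2\alpha\chi)(\gamma_{ab}\Box R-\nabla_a\nabla_bR)-(\chi-\alpha\chi^2)\gamma_{ab}=T_{ab}+\frac{\alpha}{R^2}\Theta_{ab}[\psi]. \tag{5}
$$

Without the last term, these are the 4D-EGB equations used in [8].

Consider a solution of those equations with conserved matter, $dR\ne0$ and a regular centre. *On a connected region containing part of the centre, it solves the scalar-tensor theory if and only if*

$$
\tilde\gamma^{ab}\psi_a\psi_b=1. \tag{6}
$$

If (6) holds, then $\Theta_{ab}[\psi]=0$ and (5) is satisfied. By diffeomorphism invariance, $\tilde\nabla^a\Theta_{ab}[\psi]$ is proportional to $\psi_b\,\delta\Gamma/\delta\psi$, so the scalar equation holds too. The angular equation then follows from the Bianchi identity, since $dR\neq0$.

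Conversely, (5) requires $\Theta_{ab}[\psi]=0$. Equation (4) implies

$$
\partial_a\big(Y^2e^{-\psi}\big)=e^{-\psi}\big(\Theta_{ab}-\tilde\gamma_{ab}\Theta^c{}_c\big)\tilde\nabla^b\psi , \tag{7}
$$

so $Y^2e^{-\psi}$ is constant. Near a regular centre $Y=O(R)$ and $e^{-\psi}=O(1/R)$. The constant is therefore zero, which proves (6). In particular, a constant $\phi$ has $Y=R^2\chi$ and is not a solution when $\chi\neq0$.

For dust, the metric is [8–10]

$$
ds^2=-dt^2+\frac{R'^2}{E(r)}dr^2+R^2d\Omega^2, \tag{8}
$$

$$
\dot R^2=E-1+R^2\chi,\qquad \rho=\frac{F'}{R^2R'}, \tag{9}
$$

$$
\chi+\alpha\chi^2=z\equiv\frac{F(r)}{R^3},\qquad \chi_z\equiv\frac{d\chi}{dz}=\frac1{\sqrt{1+4\alpha z}}, \tag{10}
$$

where we take the root $\chi>0$. We put $V=-\dot R$, so that $H=E-V^2$. We use the frame $e_0=\partial_t$, $e_1=(\sqrt E/R')\partial_r$, with dual $e^0,e^1$.

From $\ddot R=R(\chi-\tfrac32z\chi_z)$ and $Rz'/R'=\rho-3z$ one finds

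$$
\nabla_a\nabla_bR=R\big(\tfrac32z\chi_z-\chi\big)\gamma_{ab}-\tfrac12R\rho\chi_z\,e^1_ae^1_b , \tag{11}
$$

which verifies (5) with $\Theta_{ab}[\psi]=0$. Equation (10) also gives

$$
R^2\chi\le\frac FR,\qquad R^2\chi\le\sqrt{\frac{FR}\alpha},\qquad
R^2\chi=\Big[\frac{F^2}{4\alpha}(1-s^2)\Big]^{1/3},\quad s=\frac{1-\alpha\chi}{1+\alpha\chi}. \tag{12}
$$

We set $R=ra(t,r)$, $a(0,r)=1$, $F=r^3m(r)$ and $E=1-r^2k(r)$. The functions $m$ and $k$ are smooth in $r^2$ for $0\le r\le r_b$. We assume $m>0$, $F'\ge0$, $E>0$, and $V\ge0$ initially. The density need not vanish at the surface $r_b$.

By (12), $\dot R^2\to E-1$ as $R\to0$. Shells with $E<1$ therefore bounce, and the others arrive at $R=0$ with speed $\sqrt{E-1}$.

We call the collapse *complete* if $E\ge1$ and $R'>0$ wherever $a>0$. Each shell then becomes singular at a finite time $t_s(r)$. This time is continuous in $r$, and it is non-decreasing because $R'>0$. For example, all data with $m'\le0$, $k\le0$ and $k'\ge0$ collapse completely: comparison in the equation $\dot a=-\sqrt{a^2\chi-k}$ gives $a'\ge0$, hence $R'\ge a$.

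The exterior has $F=F(r_b)=2M$:

$$
ds^2=-H\,dv^2+2\,dv\,dR+R^2d\Omega^2,\qquad H=1+\frac{R^2}{2\alpha}\Big(1-\sqrt{1+\frac{8\alpha M}{R^3}}\Big). \tag{13}
$$

The surface $R=R_b(t)$ is a radial geodesic with $\dot v=1/(\sqrt E+V)$, and both fundamental forms are continuous across it [9]. In the exterior, (6) is solved by

$$
\psi_q=qv+\int\frac{dR}{R\big(qR+\sqrt{q^2R^2+H}\big)},\qquad q\ge0 . \tag{14}
$$

This is the scalar of [15] in ingoing coordinates. It is smooth wherever $q^2R^2+H>0$. For $q=0$ it gives the static field $\phi={\rm const}+M/R+\dots$

We call $\phi$ *regular* if it is smooth on each side of the surface, including at the centre before the singularity forms, and if $\phi$ and $d\phi$ are continuous across the surface. The field equations are of second order, so they then contain no surface terms.

To impose this continuity, let $U=1/R$ and write a solution of (6) as

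$$
d\psi=U\big(\sinh\theta\,e^0+\cosh\theta\,e^1\big). \tag{15}
$$

Define

$$
p=U(\sqrt E\cosh\theta+V\sinh\theta),\qquad Q=U(\sqrt E\sinh\theta+V\cosh\theta), \tag{16}
$$

and $w=Rp$. Then $p=\nabla R\cdot\nabla\psi$ and $p^2-Q^2=U^2H$. On the surface $\partial_v=\sqrt E\,e_0+Ve_1$, so $Q=\partial_v\psi$ there. Matching to (14) thus means

$$
Q=q,\qquad w=\sqrt{q^2R^2+H},\qquad e^{\theta}=\frac{w+qR}{\sqrt E+V}. \tag{17}
$$

## III. Homogeneous dust collapse

We first take the model of [8], with $E=1$, constant $m$ and $a=a(t)$. The homogeneous scalar $\phi=\ln a$ solves (6) with $\theta=0$. It has $Q=-\dot a/a$, which is not constant, so it cannot match (14). This accounts for the difficulty noted in [17]. However, (6) allows an inhomogeneous scalar on the same homogeneous metric.

With $d\eta=dt/a$ we have $\tilde\gamma=(-d\eta^2+dr^2)/r^2$. We follow the surface from $R_b=\infty$ to $R_b=0$. Since $d\eta=-r_b\,dR_b/(R_bV)$ and $V$ is bounded, $\eta$ covers the whole real line.

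Let $\theta_b$ and $\phi_b$ be the values given by (17) and (14) on the surface at time $\eta_b$. Put

$$
P(\eta_b)=\frac{\sinh\theta_b}{r_b},\qquad C(r)=\sqrt{1+P^2r^2}.
$$

The interior scalar is, in parametric form,

$$
\eta=\eta_b+\frac{P\,(r_b^2-r^2)}{C(r_b)+C(r)},\qquad
\phi=\phi_b+\ln\frac{a(\eta)\,[1+C(r)]}{a(\eta_b)\,[1+C(r_b)]}. \tag{18}
$$

Along the surface $d\psi_q/d\eta_b=P$. Using this, differentiation of (18) gives $d\psi=P\,d\eta+C\,dr/r$. So (6) holds, and $\phi$ and $d\phi$ are continuous at $r_b$.

It remains to show that $\eta_b$ can be eliminated. We have

$$
\frac{\partial\eta}{\partial\eta_b}=1+\frac{dP}{d\eta_b}\int_r^{r_b}\frac{y\,dy}{C(y)^3}.
$$

This is monotonic in $r$ and equals $1$ at $r_b$, so it suffices to check its sign at the centre. Differentiating $qR=\sinh\theta_b+V\cosh\theta_b$ along the surface gives

$$
wR\,\dot\theta_b=-V\sinh\theta_b-\tfrac32R^2z\chi_z\cosh\theta_b .
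$$

Therefore

$$
\frac{\partial\eta}{\partial\eta_b}\Big|_{r=0}=1+\frac{R\dot\theta_b}{1+\cosh\theta_b}
=\frac{\cosh\theta_b\,\big(1+w-\tfrac32R^2z\chi_z\big)}{w\,(1+\cosh\theta_b)}, \tag{19}
$$

with the right-hand side evaluated on the surface. Suppose that, for all $R_b>0$,

$$
w>0\qquad\text{and}\qquad 1+w>\tfrac32R^2z\chi_z . \tag{20}
$$

Since $|\eta-\eta_b|\le r_b$, the map $(\eta_b,r^2)\mapsto(\eta,r^2)$ is then a diffeomorphism of the whole interior. Hence $\phi$ is a smooth function of $\eta$ and $r^2$.

Condition (20) holds for every mass if $q\ge4M/\alpha$. With $u=2MR/\alpha$, (12) gives $w^2\ge1+4u^2-\sqrt u>u$, while $\tfrac32R^2z\chi_z\le\tfrac34\sqrt u$.

It also holds for $q=0$ whenever $M<\sqrt\alpha$. In that case $\tfrac32R^2z\chi_z=3(1-w^2)/(3-s)$, so the second inequality reads $w>s/3$. By (12),

$$
w^2=H>1-(1-s^2)^{1/3}\ge s^2/3,
$$

which proves both inequalities.

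Thus *the homogeneous model is an exact solution of the scalar-tensor theory for every mass, and for $M<\sqrt\alpha$ its scalar can be taken asymptotically constant.*

## IV. Inhomogeneous dust collapse

We now prove the main result.

*The metric (8), matched to (13), admits a regular scalar that solves the scalar-tensor equations and equals $\ln R-\psi_q$ outside, in each of the following cases.*

- ***(A)*** *The collapse is complete, $q\ge4M/\alpha$, and $q>\max V/R$ at $t=0$.*
- ***(B)*** *The collapse is complete, $M\le\sqrt\alpha/2$, and $q=0$.*
- ***(C)*** *$E$ is arbitrary. For $0\le t\le T$ we have $a>0$ and $R'>0$ in the cloud, and $\sqrt E+V>0$ on its surface. Moreover $q\ge4M/\alpha$, and $q>\max|V|/R$ on this interval.*

*In (A) and (B) the scalar exists in the entire cloud, up to the singularity. In (C) it exists for $0\le t\le T$.*

Case (C) includes collapse from rest and bounces. Its condition on the surface says that the surface remains in the chart (13).

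The characteristics of (6) are unit spacelike geodesics of $\tilde\gamma$. We launch them inwards, show that they never focus, show that they cover the cloud, and finally check the centre.

**Equations along a characteristic.** Let $\sigma$ be the $\tilde\gamma$-length, increasing inwards. The unit tangent and the future unit normal are

$$
n=R(\sinh\theta\,e_0-\cosh\theta\,e_1),\qquad \nu=R(\cosh\theta\,e_0-\sinh\theta\,e_1).
$$

They satisfy $n(\psi)=-1$, $n(U)=p$ and $\nu(U)=Q$. Since the curves are spacelike, $r$ decreases along them. With $h=V/R$, closure of (15) gives

$$
\frac{dt}{dr}=-\frac{R'}{\sqrt E}\tanh\theta,\qquad \frac{d\theta}{dr}=\frac{R'}R\tanh\theta-\frac{Rh'}{\sqrt E}. \tag{21}
$$

The right-hand sides are bounded in $\theta$. A characteristic therefore continues as long as it stays in a compact set with $R>0$.

The conformal change gives $\tilde\nabla_a\tilde\nabla_bU=U^3H\gamma_{ab}-U^2\nabla_a\nabla_bR$. By (11),

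$$
\tilde\nabla_a\tilde\nabla_bU=B\,\tilde\gamma_{ab}+\mu\,U^2e^1_ae^1_b,\qquad B=U-\tfrac32Rz\chi_z,\quad \mu=\tfrac12R\rho\chi_z\ge0 . \tag{22}
$$

Both $n$ and $\nu$ are parallel along a characteristic, so

$$
p_\sigma=B+\mu\cosh^2\theta\ge B,\qquad Q_\sigma=\mu\sinh\theta\cosh\theta . \tag{23}
$$

The Gaussian curvature of $\tilde\gamma$ is $\tilde K=R^2\ddot R'/R'+R\Box R-H$. With $x=\alpha z$, this evaluates to

$$
\tilde K=-1+R^2(3z-\rho)\big(\chi_z+\tfrac32z\chi_{zz}\big)=-1+R^2(3z-\rho)\frac{1+x}{(1+4x)^{3/2}} . \tag{24}
$$

Label the characteristics by $\lambda$, and let $J=-\tilde\gamma(\partial_\lambda,\nu)$ be their normal separation. The Jacobi equation is $J_{\sigma\sigma}=-\tilde KJ$, so $j=J_\sigma/J$ obeys

$$
j_\sigma=-\tilde K-j^2 . \tag{25}
$$

The density increases both $p_\sigma$ and $j_\sigma$. We shall therefore need no upper bound on it.

**Launching the characteristics.** Extend the metric slightly, to $t=-\epsilon$, and in case (C) also to $T+\epsilon$. In case (B) the launching curve $\mathcal C$ is the surface. In cases (A) and (C), $\mathcal C$ runs outwards along $t=-\epsilon$ and then up the surface. Its corner is rounded smoothly in a small neighbourhood, keeping $t$ and $r$ non-decreasing.

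On all of $\mathcal C$ we prescribe $\theta$ by (17); the estimates below show that $w$ is real and positive. We obtain $\psi$ on $\mathcal C$ by integrating (15), with $\psi=\psi_q$ on the surface. In (A) and (C) we have $qR>|V|$ wherever $\mathcal C$ departs from the surface, so $\theta>0$ there.

The tangent to $\mathcal C$ has the form

$$
R(c_0e_0+c_1e_1)=J\nu-(c_0\sinh\theta+c_1\cosh\theta)\,n,\qquad J=c_0\cosh\theta+c_1\sinh\theta ,
$$

with $c_0,c_1\ge0$. Thus $J>0$ initially.

Using $\tilde\nabla_\nu\nu=jn$ and (22), we get $\nu(Q)=jp-B+\mu\sinh^2\theta$. Since $Q$ is constant along $\mathcal C$, this and (23) give

$$
jp=B+\frac{\mu c_1\sinh\theta}{J}\ge B\qquad\text{on }\mathcal C . \tag{26}
$$

**Absence of focusing.** We claim that along every characteristic

$$
p>0,\qquad j>-\tfrac12 . \tag{27}
$$

We use the inequality

$$
\frac{\sqrt x\,(1+x)}{(1+4x)^{3/2}}\le\frac29 , \tag{28}
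$$

which follows from $4(1+4x)^3-81x(1+x)^2=(5x-1)^2(7x+4)$.

Consider first (A) and (C), and put $U_0=2M/\alpha$, so that $q\ge2U_0$. From $F\le2M$ and $\rho\ge0$ we have

$$
\chi\le\sqrt{U_0U^3},\qquad B\ge U-\tfrac34\sqrt{U_0U}\ge-\tfrac9{64}U_0,\qquad \tilde K\le-1+\tfrac23\sqrt{U_0/U}. \tag{29}
$$

Initially $p^2=q^2+U^2-\chi$. While $p>0$, (23) gives $d(p^2)/dU\ge2B$. Integrating,

$$
p^2\ge q^2+U^2-\sqrt{U_0U^3}\ge\big(4-\tfrac{27}{256}\big)U_0^2 .
$$

Hence $p>1.9\,U_0$ throughout. By (26) and (29), the initial value of $j$ exceeds $-1/10$.

Suppose that $j$ falls from $-1/10$ to $-1/2$. While it lies between these values, (25) gives $j_\sigma\ge\tfrac34-\tfrac23\sqrt{U_0/U}$. This bound is negative only for $U<64U_0/81$. Since $d\sigma=dU/p$, the total decrease of $j$ is at most

$$
\frac1{1.9\,U_0}\int_0^{64U_0/81}\Big(\frac23\sqrt{\frac{U_0}U}-\frac34\Big)dU=\frac{16}{27\times1.9}<\frac25 .
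$$

This is a contradiction, and (27) follows.

In case (B), $F\le\sqrt\alpha$ gives $H>0$ and $R^2z\le x^{1/3}$. The inequality $\tfrac94x^{2/3}\le\tfrac34(1+2x)<1+4x$ then shows that $B>0$. Moreover,

$$
\tilde K+1\le\frac{3x^{1/3}(1+x)}{(1+4x)^{3/2}}\le1 .
$$

For $x\ge1$ the last step follows from (28). For $x\le1$ it follows from $3x^{1/3}\le1+4x$ and $1+x\le\sqrt{1+4x}$. Thus $p$ is positive and increasing, and $J$ is convex with positive initial slope. This proves (27) in case (B).

**Covering the cloud.** By (27), $R$ decreases strictly along each characteristic and $J$ stays positive. The characteristics are therefore ordered in time:

$$
\frac{\partial t}{\partial\lambda}\Big|_R=\frac{\sqrt E\,J}{p}>0,\qquad \frac{\partial t}{\partial\lambda}\Big|_r=\frac{RJ}{\cosh\theta}>0 . \tag{30}
$$

For complete collapse, the cloud without its centre is the region $0<R\le R_b(t)$ of the $(t,R)$ plane. Fix $0<R_1\le r_b$. The part of the cloud with $R\ge R_1$ and $t\ge-\epsilon$ is compact. A characteristic can leave it only through $R=R_1$ or $t=-\epsilon$.

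In case (A), $\mathcal C$ meets $R=R_1$ twice, once on $t=-\epsilon$ and once on the surface. Let $\lambda$ increase between these two points. No characteristic returns to $t=-\epsilon$, because by (30) the first to do so would lie to the future of its predecessors. So all of them reach $R_1$. Their arrival time increases strictly and continuously from $-\epsilon$ to the time at which $R_b=R_1$.

In case (B), $\theta<0$ initially. While $\theta<0$, (23) gives $Q\le0$, whereas $\theta=0$ would require $Q=V/R>0$. Hence $\theta$ stays negative, and $t$ decreases along each characteristic. Now lower $\lambda$ from the surface point with $R_b=R_1$. The arrival time at $R_1$ is earlier than the launching time, and it decreases strictly and continuously until it reaches $-\epsilon$. By (30), no earlier characteristic reaches $R_1$ within the region.

In case (C), $\theta>0$ initially. While $\theta>0$ we have $Q\ge q$, whereas $\theta=0$ would require $Q=V/R<q$. Hence $t$ increases along each characteristic. At any fixed $r>0$, the arrival time starts on $\mathcal C$ and increases strictly and continuously with $\lambda$ until it reaches $T+\epsilon$.

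In all three cases, each point with $R>0$ in the required region lies on exactly one characteristic. Since $J>0$, the function $\psi=\psi|_{\mathcal C}-\sigma$ is a smooth solution of (6) there. By (17), it matches $\psi_q$ together with its gradient.

**Regularity at the centre.** Near a regular central point $(t_c,0)$, the functions $h$ and $E$ are smooth in $t$ and $\zeta=R^2$, and $E=1+O(\zeta)$. Put $\vartheta=\sinh\theta/R$, so that

$$
w=\sqrt{E(1+\zeta\vartheta^2)}+\zeta h\vartheta .
$$

Equations (21) and $\psi_\sigma=-1$ become

$$
\frac{dt}{d\zeta}=-\frac{\vartheta}{2w},\qquad
\frac{d\vartheta}{d\zeta}=-\frac{h\vartheta^2+2h_\zeta(1+\zeta\vartheta^2)}{2w},\qquad
\frac{d\phi}{d\zeta}=\frac{w-1}{2\zeta w}. \tag{31}
$$

This system is smooth at $\zeta=0$, where $w=1$.

Close to the centre $w\ge\tfrac12\cosh\theta$. It follows that $|dt/dR|\le2$ and $|d\vartheta/dR|\le{\rm const}\,(1+|\vartheta|)$. By Gronwall's inequality $\vartheta$ stays bounded. The characteristics therefore extend smoothly to $\zeta=0$, and $t$ and $\phi$ are smooth functions of $(\lambda,\zeta)$. By the slope bound and continuity in $\lambda$, one of them ends at $t_c$.

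Suppose that $\partial t/\partial\lambda$ vanished at this endpoint. Then it would be $O(\zeta)$, and (30) would give $J=O(R)$. Since $R_\sigma=-wR$ and $w\to1$, this implies $J=O(e^{-3\sigma/4})$. But (27) gives $J\ge J(0)e^{-\sigma/2}$, a contradiction.

Hence $\partial t/\partial\lambda>0$ at $\zeta=0$ as well. By the inverse function theorem, $\phi$ is a smooth function of $t$ and $R^2$, and so is smooth on space-time. This completes the proof.

## V. Horizons and singularity

The apparent horizon is the locus $H=0$. By (10) this is $F=R+\alpha/R$ [9,10], which replaces the general relativistic condition $F=R$ used in [8]. Only shells with $F>2\sqrt\alpha$ can become trapped. The exterior has horizons at $R_\pm=M\pm\sqrt{M^2-\alpha}$.

We first show that a time-dependent scalar cannot be avoided when a black hole forms. Let $M>\sqrt\alpha$, and let the surface cross a radius $R_1\in(R_-,R_+)$. Let $\phi$ be any regular scalar that completes the metric to a solution. We need it only on a connected region containing part of the regular centre and the vacuum region $R\ge R_1$ to the future of the initial slice. We do not assume the form (14).

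By section II, equation (6) holds. In the exterior it reads

$$
2\psi_v\psi_R+H\psi_R^2=R^{-2}.
$$

Since $d\psi$ is spacelike, its component along ingoing radial light rays never vanishes. Its sign is fixed at the centre, where $\psi\simeq\ln R$, so $\psi_R>0$. Wherever $H<0$, it follows that

$$
\psi_v=\frac12\Big(\frac1{R^2\psi_R}+|H|\psi_R\Big)\ge\frac{\sqrt{-H}}R .
$$

We integrate this along $R=R_1$ and then move outwards using $\psi_R>0$. For all large $v$ and all $R\ge R_1$, the result is

$$
\phi(v,R)\le\ln R-\frac{\sqrt{-H(R_1)}}{R_1}\,v+{\rm const}. \tag{32}
$$

Thus $|\phi|$ grows at least linearly, both at late times and towards spatial infinity. *For $M>\sqrt\alpha$, regularity in an arbitrarily thin layer inside the event horizon excludes an asymptotically constant scalar.* Together with section III, this makes $\sqrt\alpha$ the exact mass threshold for such a scalar in the homogeneous model.

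If $\phi$ is regular throughout the trapped region, we may optimize over $R_1$. Using $\chi\ge\sqrt{z/\alpha}-1/(2\alpha)$, we find that the growth rate is at least $q_0$, where

$$
q_0^2=\max_R\big(\chi-R^{-2}\big)\ge\frac{27M^2}{64\alpha^2}-\frac1{2\alpha}. \tag{33}
$$

For $M\gg\sqrt\alpha$ this bound on $q_0$ is about $0.65\,M/\alpha$. The sufficient rate $4M/\alpha$ is therefore optimal up to a numerical factor.

We now turn to the visibility of the singularity in complete collapse. Extend $t$ to the exterior by setting $F=2M$ and $E=E(r_b)$ there. On $t\ge0$, $R>0$ we have

$$
\gamma=-dt^2+\frac{(dR+V\,dt)^2}{E},\qquad \frac{dR}{dt}\Big|_{\rm out}=\sqrt E-V=\frac H{\sqrt E+V}, \tag{34}
$$

where the second equation describes outgoing light rays. The functions $E$ and $V$ are bounded and locally Lipschitz. The singularity is the half-line $R=0$, $t\ge t_0\equiv t_s(0)$.

By (12), $H\ge\tfrac12$ for $R\le\alpha/(8M)$. In this strip the outgoing speed lies between two positive constants. Fix $t_1\ge t_0$ and take the rays through $(t_1,\delta)$ with $\delta\to0$. By the Arzelà-Ascoli theorem, a subsequence converges to a ray that leaves $(t_1,0)$.

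Along this ray $z\to\infty$ towards the past. This is immediate if $F$ has a positive limit. Otherwise $r\to0$ and $t_1=t_0$, so $a\to0$. By (11) the curvature operator is diagonal in the co-moving frame, so the Kretschmann scalar is at least $4\chi^2$ and diverges. Hence *the singularity is locally naked in every complete collapse*. No condition on the Taylor coefficients of the density is needed, in contrast with Einstein's theory [21].

If $M<\sqrt\alpha$, then $H$ has a positive lower bound and all these rays escape, in agreement with [10]. For larger masses, take a shell $r_1$ with $F(r_1)<2\sqrt\alpha$ and define

$$
E_1=\max_{r\le r_1}E,\qquad \beta^2=1-\frac{1-[F(r_1)^2/4\alpha]^{1/3}}{E_1}<1 .
$$

By (12) and (34), this shell falls no faster than $\beta\sqrt{E_1}$. Inside it, outgoing rays have speed at least $(1-\beta)\sqrt{E_1}$. A ray from $(t_0,0)$ therefore meets the shell at a radius of at least $(1-\beta)R(t_0,r_1)$. Once it is beyond $R=2M$ it escapes, because $H\ge1-2M/R$. So the singularity is visible from infinity whenever

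$$
(1-\beta)\,R(t_0,r_1)>2M . \tag{35}
$$

This gives a sharp alternative for marginally bound clouds with $m'\le0$ and $M\ge\sqrt\alpha$. Let $r_c$ be the first shell with $F(r_c)=2\sqrt\alpha$. Consider the dilations $F_L(r)=F(r/L)$, which keep the total mass fixed. *If the density is constant for $r\le r_c$, the singularity is hidden from infinity for every $L$. Otherwise it is visible from infinity for all sufficiently large $L$.*

In the first case the whole core becomes singular at $t_0$. From then on $F\ge2\sqrt\alpha$ everywhere, so $H\le0$ on $R=\sqrt\alpha$. By (34), no causal curve crosses this radius outwards.

In the second case, choose $r_1<r_c$ with $m_1=m(r_1)<m_0=m(0)$. Since $\dot z=3z\sqrt\chi$, the time remaining before a shell becomes singular is

$$
\tau(z)=\int_z^\infty\frac{dy}{3y\sqrt{\chi(y)}} .
$$

Let $z_1$ be the value of $z$ on the shell $Lr_1$ when the centre becomes singular. Using $\chi(y)\le y$,

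$$
\tau(z_1)=\tau(m_1/L^3)-\tau(m_0/L^3)\ge\frac{L^{3/2}}{3\sqrt{m_0}}\ln\frac{m_0}{m_1}.
$$

As $L\to\infty$ this forces $z_1\to0$. The radius $[F(r_1)/z_1]^{1/3}$ of the shell then diverges while $\beta$ stays fixed, so (35) holds. By case (A), all of these space-times are solutions of the scalar-tensor theory.

## VI. Conclusions

We have shown that the dust collapse metrics of 4D-EGB gravity can be completed to exact solutions of a covariant four-dimensional theory. For the homogeneous model of [8] the scalar is given by (18). The matching problem raised in [17] is resolved by letting the scalar depend on the radius inside the cloud and, for black holes, on time outside. For inhomogeneous clouds the scalar exists throughout every complete collapse, including beyond the first light ray from the singularity.

The theory therefore forms black holes from regular data, and it forms globally naked singularities at every mass. For $M\le\sqrt\alpha/2$ the naked singularities form with an asymptotically constant scalar. Among marginally bound clouds with non-increasing mean density, only those with an exactly uniform core of mass $\sqrt\alpha$ remain hidden under all dilations.

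Our results concern the solutions whose metric obeys the 4D-EGB equations. The bound (32) does not exclude black hole formation on other branches, where $\Theta_{ab}[\psi]\ne0$. We have not decided whether every complete collapse with $\sqrt\alpha/2<M\le\sqrt\alpha$ admits an asymptotically constant scalar. Nor do we claim stability or well-posedness: the characteristics of (6) are spacelike, and the theory is known to have strong coupling problems [5,22]. The solutions found here provide dynamical backgrounds on which those questions can be studied.
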